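\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{teo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prob}[definition]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\ca}{\mathcal}

\title{Highly edge-connected $r$-graphs that are colored only by themselves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ca H_r$ be the minimal set of $r$-graphs that colors all $r$-graphs. Ma, Mattiolo, Steffen and Wolf asked whether $\ca H_r$ has infinitely many $t$-edge-connected members. We prove that it does for all $3\le t\le r$, except possibly for $r=t=5$. More strongly, every connected $r$-graph is obtained from a member of $\ca H_r$ by contractions along tight edge-cuts, and for $r\neq5$ this member can be chosen with the same edge-connectivity.
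\end{abstract}

\section{Introduction}

Graphs in this note are finite and loopless, and parallel edges are allowed. For $X\subseteq V(G)$, let $\partial_G(X)$, or just $\partial(X)$, be the set of edges between $X$ and its complement $X^c$. The edge-connectivity of $G$ is $\lambda(G)$. Let $r\ge3$. An $r$-graph is an $r$-regular graph in which $|\partial(X)|\ge r$ whenever $|X|$ is odd; in particular, it has even order. The edge-cut $\partial(X)$ is tight if $|X|$ is odd and $|\partial(X)|=r$, and it is trivial if $X$ or $X^c$ is a single vertex.

An $H$-coloring of $G$ is a map $f\colon E(G)\to E(H)$ such that for every $v\in V(G)$ there is a vertex $u\in V(H)$ for which $f$ maps $\partial_G(v)$ bijectively onto $\partial_H(u)$. If such a map exists, then $H$ colors $G$. Let $\ca H_r$ be an inclusion-wise minimal set of connected $r$-graphs such that every connected $r$-graph is colored by one of them. Ma, Mattiolo, Steffen and Wolf \cite{Sets} proved that $\ca H_r$ is unique, and that a connected $r$-graph $G$ belongs to $\ca H_r$ if and only if every connected $r$-graph that colors $G$ is isomorphic to $G$. They posed the following problem.

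\begin{prob}[{\cite[Problem 4.1]{Sets}}]\label{prob}
For $r,t\ge3$, does $\ca H_r$ contain infinitely many $t$-edge-connected $r$-graphs?
\end{prob}

Jaeger \cite{Jaeger} conjectured that the Petersen graph $P$ colors every bridgeless cubic graph, that is, $\ca H_3=\{P\}$. Counterexamples were found in 2026, see \cite{Goedgebeur,Putman}. By \cite{Sets}, it follows that $\ca H_3$ is infinite, and the same paper shows that $\ca H_r$ is infinite for every $r\ge4$. However, for each $r$ it provides only finitely many $3$-edge-connected members. Thus, it was conceivable that highly edge-connected $r$-graphs can all be colored by finitely many graphs. Our main result excludes this.

\begin{teo}\label{main1}
Let $3\le t\le r$ and $(r,t)\ne(5,5)$. Then $\ca H_r$ contains infinitely many $t$-edge-connected $r$-graphs.
\end{teo}

We do not decide the case $r=t=5$. An $r$-edge-colorable $r$-graph is colored by every $r$-graph, so it is not in $\ca H_r$. Hence, a single $5$-edge-connected member of $\ca H_5$ would be a $5$-edge-connected $5$-regular graph of class $2$, and the existence of such a graph is an open problem \cite{Pairwise}.

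In fact, we show that the members of $\ca H_r$ can have any global structure. Call $G$ an expansion of $B$ if $V(G)$ can be partitioned into sets that are bounded by tight edge-cuts and whose contraction yields $B$. Let $\lambda_5=4$, and let $\lambda_r=r$ for $r\ne5$.

\begin{teo}\label{main2}
Let $r\ge3$ and let $B$ be a connected $r$-graph. Then $\ca H_r$ contains infinitely many expansions $G$ of $B$ with $\lambda(G)=\min\{\lambda(B),\lambda_r\}$.
\end{teo}

Theorem \ref{main1} follows by taking for $B$ the $r$-regular graph $K_2^r$ on two vertices.

The method comes from Mattiolo and Steffen \cite{MS}, who used it for pairwise disjoint perfect matchings. They add perfect matchings to $P$ so that it becomes $r$-edge-connected and remains very restrictive. Then they open it up into a gadget, insert copies of the gadget throughout a frame graph, and obtain a parity contradiction in the frame. We show that such gadgets are also rigid under $H$-colorings. The proof of rigidity adapts the minimality and lifting argument of \cite{Sets}; that $P$ is colored only by itself is due to Mkrtchyan \cite{Mkrtchyan}. For cubic graphs, \v{S}\'amal \cite{Samal} joined snarks along small edge-cuts to control cycle-continuous maps. The new step is to attach the gadgets so that every coloring of the resulting graph is a covering map. The order of the frame and an odd circuit in it then force this map to be an isomorphism.

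\section{Proof of Theorem \ref{main2}}

Let $G_1$ and $G_2$ be disjoint $r$-graphs with $x\in V(G_1)$ and $v\in V(G_2)$. To replace $x$ by $(G_2,v)$, choose a bijection between $\partial_{G_1}(x)$ and $\partial_{G_2}(v)$, delete $x$ and $v$, and merge each pair of corresponding edges into one edge. The new edge is identified with both old ones. A graph obtained from $B$ by a sequence of such replacements is an expansion of $B$.

We write $[X,Y]$ for the set of edges between disjoint sets $X$ and $Y$, and use the standard relations
\begin{align}
|\partial(X)|+|\partial(Y)|&\ge|\partial(X\cap Y)|+|\partial(X\cup Y)|,\label{sub}\\
|\partial(X)|+|\partial(Y)|&=|\partial(X\setminus Y)|+|\partial(Y\setminus X)|+2\,|[X\cap Y,(X\cup Y)^c]|.\label{pos}
\end{align}

\begin{lem}\label{lem:replace}
Let $G_1$ and $G_2$ be connected $r$-graphs, and let $G$ be obtained from $G_1$ by replacing $x$ by $(G_2,v)$. Then $G$ is an $r$-graph and $\lambda(G)=\min\{\lambda(G_1),\lambda(G_2)\}$.
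\end{lem}

\begin{proof}
Both $G_1$ and $G_2$ are contractions of $G$, so $\lambda(G)$ is at most the minimum. Let $V_1=V(G_1)\setminus\{x\}$ and $V_2=V(G_2)\setminus\{v\}$, and let $X$ be a non-empty proper subset of $V(G)$. Since $|V_1|$ is odd, we may assume that $|X\cap V_1|$ is odd by passing to $X^c$ if necessary. Then $|\partial(X\cap V_1)|\ge r=|\partial(V_1)|$, and \eqref{sub} gives
\[
|\partial_G(X)|\ge|\partial_G(X\cup V_1)|=|\partial_{G_2}((X\cap V_2)\cup\{v\})|.
\]
If $|X|$ is odd, then so is $|(X\cap V_2)\cup\{v\}|$, and the last term is at least $r$. If $|X|$ is even, then the last term is at least $\lambda(G_2)$, unless $V_2\subseteq X$. In that case $\partial_G(X)$ is an edge-cut of $G_1$.
\end{proof}

\subsection{Gadgets}

Let $A$ and $H$ be $r$-graphs and $v\in V(A)$. A map $f\colon E(A)\to E(H)$ is an $H$-coloring of $(A,v)$ if the condition for an $H$-coloring holds at every vertex $w\ne v$. For each such $w$ we fix a vertex $f_V(w)$ with $f(\partial_A(w))=\partial_H(f_V(w))$. The same notation is used for $H$-colorings of graphs.

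\begin{definition}\label{def:gadget}
Let $A$ be a connected $r$-graph of order at least $10$ and $v\in V(A)$. The pair $(A,v)$ is a gadget if
\begin{itemize}
\item[(a)] every tight edge-cut of $A$ is trivial;
\item[(b)] $v$ has exactly three neighbors, and each of them is joined to $v$ by at most $r/2$ edges;
\item[(c)] for every connected $r$-graph $H$ and every $H$-coloring $f$ of $(A,v)$, the map $f_V$ is injective.
\end{itemize}
\end{definition}

To verify (c), we need the following lifting lemma.

\begin{lem}[\cite{Sets}]\label{lem:lift}
Let $G$ be a connected graph of order at least $2$ and $x\in V(G)$. Suppose that all other vertices have degree $r$, that $|\partial(S)|\ge r$ for every odd set $S\subseteq V(G)\setminus\{x\}$, and that $d_G(x)\ne r$ if $|V(G)|$ is even. Then there are edges $xy$ and $xz$ with $y\ne z$ such that replacing them by an edge $yz$, and deleting $x$ if it becomes isolated, yields a connected graph in which $|\partial(S)|\ge r$ for every odd set $S$ not containing $x$.
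\end{lem}

\begin{lem}\label{lem:rigid}
Let $Z$ be a connected $r$-graph whose tight edge-cuts are trivial, and let $A$ be an $r$-graph of minimum order that is not colored by $Z$. Then $(A,v)$ satisfies (c) for every $v\in V(A)$.
\end{lem}

\begin{proof}
Suppose that $f$ is an $H$-coloring of $(A,v)$ such that the image $W$ of $f_V$ has at most $|V(A)|-2$ vertices. If $W=V(H)$, let $H'=H$. Otherwise, contract $W^c$ to a vertex $x$ and apply Lemma \ref{lem:lift} repeatedly, until $x$ is deleted (if $|W|$ is even) or has degree $r$ (if $|W|$ is odd). The result is an $r$-graph $H'$. Since $|V(A)|$ is even, $|V(H')|\le|V(A)|-2$ in all cases.

Map every lifted edge to the edge that replaces it. For each $w\in W$, this gives a bijection from $\partial_H(w)$ to $\partial_{H'}(w)$. Hence $(A,v)$ has an $H'$-coloring. By the choice of $A$, the graph $Z$ colors $H'$, and so $(A,v)$ has a $Z$-coloring $g$.

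Let $U$ be the set of vertices of $Z$ with an odd number of preimages under $g_V$. Then $|U|$ is odd. An edge of $Z$ lies in $\partial_Z(U)$ if and only if it lies in $g(\partial_A(w))$ for an odd number of vertices $w\ne v$. Every edge of $A-v$ contributes twice to this count, and thus $\partial_Z(U)\subseteq g(\partial_A(v))$. Since $|\partial_Z(U)|\ge r$, the map $g$ sends $\partial_A(v)$ bijectively onto $\partial_Z(U)$. This edge-cut is tight and therefore trivial. So $g$ is a $Z$-coloring of $A$, a contradiction.
\end{proof}

Let $H$ be an $r$-graph. A set $U\subset V(H)$ is a copy of the gadget $(A,v)$ if the graph obtained by contracting $U^c$ has an isomorphism to $A$ that sends the new vertex to $v$. In this case $\partial(U)$ is tight and $|U|\ge9$. The three vertices of $U$ that are incident with $\partial(U)$ are its terminals. By (a), a proper subset of $U$ that is bounded by a tight edge-cut is a single vertex. By (b), every vertex of $U$ has at least $r/2$ edges inside $U$.

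\begin{lem}\label{lem:overlap}
Let $U\ne U'$ be intersecting copies of (possibly different) gadgets in an $r$-graph $H$. Then no edge joins $U\cap U'$ to $(U\cup U')^c$, and one of the following holds:
\begin{itemize}
\item[i.] $r$ is even and $U\cap U'$ is a single vertex, which is a terminal of $U$;
\item[ii.] $|U\setminus U'|=|U'\setminus U|=1$.
\end{itemize}
\end{lem}

\begin{proof}
If $|U\cap U'|$ is even, then $U\setminus U'$ and $U'\setminus U$ are odd. By \eqref{pos}, both are bounded by tight edge-cuts and $[U\cap U',(U\cup U')^c]=\emptyset$. They are proper subsets of $U$ and $U'$, respectively, so ii.\ holds.

If $|U\cap U'|$ is odd, then so is $|U\cup U'|$, and $\partial(U\cap U')$ is tight by \eqref{sub}. The set $U\cap U'$ is a proper subset of $U$ or of $U'$, so it is a single vertex $s$. At least $r/2$ edges join $s$ to $U\setminus\{s\}$, and at least $r/2$ further edges join it to $U'\setminus\{s\}$. Both numbers must equal $r/2$. Hence i.\ holds, and $s$ has no neighbor outside $U\cup U'$.
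\end{proof}

\subsection{The Petersen graph with added perfect matchings}

Let $M_1,\dots,M_6$ be the perfect matchings of $P$. Any two of them share exactly one edge $e_{ij}\in M_i\cap M_j$, and every edge of $P$ arises from exactly one pair \cite{Rizzi}. Thus, the three edges at a vertex split $\{1,\dots,6\}$ into three pairs. For non-negative integers $n_1,\dots,n_6$ with sum $r-3$, let $P(n_1,\dots,n_6)$ be obtained from $P$ by adding $n_i$ copies of $M_i$ for each $i$. In this $r$-regular graph, $e_{ij}$ has multiplicity $1+n_i+n_j$.

\begin{teo}[\cite{Sets}]\label{teo:small}
Every $r$-graph with fewer than $10$ vertices is $r$-edge-colorable.
\end{teo}

The bound on the edge-connectivity in the next lemma is known, see \cite{Connectivity,MS}, as is the fact that these graphs are class $2$ \cite{GS}. We include the short arguments.

\begin{lem}\label{lem:petersen}
Let $A=P(n_1,\dots,n_6)$ have maximum multiplicity $\mu$. Then $A$ is an $r$-graph with $\lambda(A)=\min\{r,2(r-\mu)\}$. If all multiplicities at a vertex $v$ are at most $r/2$, then $(A,v)$ is a gadget.
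\end{lem}

\begin{proof}
Let $X\subset V(P)$ with $|X|\in\{3,5\}$. Since $P$ has girth $5$, we have $|\partial_P(X)|\ge5$. Every added matching meets this cut, so $|\partial_A(X)|\ge r+2$. Hence $A$ is an $r$-graph that satisfies (a). If $|X|\in\{2,4\}$, then $P[X]$ is a forest, and so it has two vertices of degree at most $1$. Each of them sends at least $r-\mu$ edges of $A$ to $X^c$. The ends of an edge of multiplicity $\mu$ attain the bound $2(r-\mu)$.

Suppose that $A$ has an $r$-edge-coloring in which $m_i$ color classes are copies of $M_i$. Then $m_i+m_j=1+n_i+n_j$ for all $i\ne j$. This gives $m_i=n_i+\frac12$, which is impossible. An $r$-graph is $r$-edge-colorable if and only if $K_2^r$ colors it. By Theorem \ref{teo:small}, we can apply Lemma \ref{lem:rigid} with $Z=K_2^r$ and obtain (c). Condition (b) holds by assumption.
\end{proof}

\subsection{$r$-graphs that are colored only by themselves}

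Let $F$ be an $r$-graph, called the frame. Replace every $x\in V(F)$ by a gadget $(A_x,v_x)$, and let $G$ be the resulting graph. Then $V(G)$ is the disjoint union of the sets $V_x=V(A_x)\setminus\{v_x\}$, and $\partial_G(V_x)=\partial_F(x)$. For $e\in\partial_F(x)$, let $t_x(e)$ be the end of $e$ in $V_x$. The type of $e$ at $x$ is the isomorphism class of the triple $(A_x,v_x,t_x(e))$, a graph with two labeled vertices. The replacement is asymmetric if every edge of $F$ has different types at its two ends.

\begin{teo}\label{teo:frame}
Let $p$ be an odd prime and let $F$ be a connected non-bipartite $r$-graph of order $2p$. Let $G$ be obtained from $F$ by an asymmetric replacement with gadgets of order less than $2p$. If $r$ is even, assume also that all these gadgets have order $10$. Then $G\in\ca H_r$.
\end{teo}

\begin{proof}
By Lemma \ref{lem:replace}, $G$ is a connected $r$-graph. Let $f$ be an $H$-coloring of $G$, where $H$ is a connected $r$-graph. We show that $f$ is an isomorphism. For $x\in V(F)$, let $U_x=f_V(V_x)$.

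\begin{claim}\label{c1}
The maps $f$ and $f_V$ induce an isomorphism from $A_x$ to the graph obtained from $H$ by contracting $U_x^c$, and it sends $v_x$ to the new vertex. In particular, $U_x$ is a copy of $(A_x,v_x)$, and $f$ maps $\partial_F(x)$ bijectively onto $\partial_H(U_x)$.
\end{claim}

\begin{proof}
The map $f$ induces an $H$-coloring of $(A_x,v_x)$, so $f_V$ is injective on $V_x$ by (c). Therefore an edge $ww'$ inside $V_x$ is mapped to an edge with ends $f_V(w)$ and $f_V(w')$. It follows that every edge of $\partial_H(U_x)$ is the image of an edge of $\partial_G(V_x)$. Since $|U_x|$ is odd, $|\partial_H(U_x)|\ge r=|\partial_G(V_x)|$, and so $f$ is a bijection between these two cuts. As $f$ is bijective at every vertex, it also maps the edges inside $V_x$ bijectively onto the edges inside $U_x$.
\end{proof}

\begin{claim}\label{c2}
If $e=xy\in E(F)$, then $f_V(t_x(e))\ne f_V(t_y(e))$.
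\end{claim}

\begin{proof}
Suppose that both vertices are equal to $s$. By Claim \ref{c1}, the edge $f(e)$ joins $s\in U_x\cap U_y$ to a vertex outside $U_x\cup U_y$. Hence $U_x=U_y$ by Lemma \ref{lem:overlap}. The isomorphisms of Claim \ref{c1} now give an isomorphism from $(A_x,v_x,t_x(e))$ to $(A_y,v_y,t_y(e))$. This contradicts the asymmetry of the replacement.
\end{proof}

Let $\ca U=\{U_x\colon x\in V(F)\}$, regarded as a set without repetitions, and consider an edge $h=ss'$ of $H$. By Lemma \ref{lem:overlap}, at most one member of $\ca U$ contains $s$ but not $s'$. Suppose that $U_x$ is such a member. Then $h=f(e)$ for some $e=xy\in E(F)$, and $s=f_V(t_x(e))$. By Claims \ref{c1} and \ref{c2}, the set $U_y$ contains $s'$ but not $s$. We have shown:
\begin{itemize}
\item[$(*)$] either no member of $\ca U$ contains exactly one end of $h$, or precisely two members do, one for each end.
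\end{itemize}
Since $H$ is connected, $(*)$ implies that all vertices of $H$ lie in the same number $k\ge1$ of members of $\ca U$. Thus,
\begin{equation}\label{count}
\sum_{U\in\ca U}|U|=k\,|V(H)|.
\end{equation}

\begin{claim}\label{c3}
The sets $U_x$ are pairwise different.
\end{claim}

\begin{proof}
Put $x$ and $x'$ into the same class if $U_x=U_{x'}$. Let $e=xy\in E(F)$. The sets $U_x$ and $U_y$ contain different ends of $f(e)$, so $x$ and $y$ are in different classes. By Claim \ref{c1}, every vertex in the class of $x$ is incident with exactly one edge of $F$ whose image is $f(e)$. By $(*)$, the other end of that edge is in the class of $y$. The same holds with $x$ and $y$ interchanged, and so the two classes have the same size.

Since $F$ is connected, all classes have the same size, and $|\ca U|$ divides $2p$. Every member of $\ca U$ is odd and $|V(H)|$ is even, so $|\ca U|$ is even by \eqref{count}. If $|\ca U|=2$, then the two classes form a bipartition of $F$, which is excluded. Hence $|\ca U|=2p$.
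\end{proof}

It remains to show that $k=1$. Fix $U\in\ca U$ and a vertex $w\in U$ that is not a terminal of $U$. Every other member of $\ca U$ that contains $w$ meets $U$ as in case ii.\ of Lemma \ref{lem:overlap}.

Case 1: $k\ge3$. Let $U^1$ and $U^2$ be two further members that contain $w$, and write $U^i=(U\setminus\{z_i\})\cup\{z_i'\}$. By Lemma \ref{lem:overlap}, every edge of $\partial(U)$ is incident with $z_i$ or with $z_i'$, for each $i\in\{1,2\}$. Some terminal of $U$ is different from $z_1$ and $z_2$. An edge of $\partial(U)$ at this terminal shows that $z_1'=z_2'$. Call this vertex $z'$. Since $U^1\ne U^2$, we have $z_1\ne z_2$. No edge of $\partial(U)$ is incident with both $z_1$ and $z_2$, so all $r$ edges of $\partial(U)$ end at $z'$.

Hence $V(H)=U\cup\{z'\}$, and $H$ is isomorphic to one of the graphs $A_x$. By (a), every member of $\ca U$ is the complement of a single vertex of $H$. Thus $2p=|\ca U|\le|V(H)|<2p$, a contradiction.

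Case 2: $k=2$. Let $U^1$ be the second member that contains $w$, and let $U\setminus U^1=\{z\}$. Let $U^2$ be the second member that contains $z$. Then $U^2\ne U^1$. If $U$ and $U^2$ satisfy ii., then $U\cap U^1\cap U^2\ne\emptyset$, contrary to $k=2$. So they satisfy i., and $r$ is even. Then every member of $\ca U$ has nine vertices, and \eqref{count} gives $|V(H)|=9p$. This number is odd, a contradiction.

Therefore $k=1$. By Claim \ref{c3}, the sets $U_x$ partition $V(H)$, and so $f_V$ is a bijection. Since $f$ is bijective at every vertex, it is an isomorphism from $G$ to $H$.
\end{proof}

The next lemma provides frames. We use it in both remaining subsections.

\begin{lem}\label{lem:order}
Let $B$ be a connected $r$-graph and let $q>|V(B)|/2$ be an integer. Then $B$ has a non-bipartite expansion $B_q$ that is an $r$-graph of order $2q$ with $\lambda(B_q)=\lambda(B)$.
\end{lem}

\begin{proof}
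Write $r=a+b+c$ with integers $1\le a,b,c\le r/2$. Let $K$ be obtained from $K_4$ by giving its three perfect matchings the multiplicities $a$, $b$ and $c$. Then $K$ is an $r$-edge-connected $r$-graph. Replacing a vertex by $(K,u)$, where $u\in V(K)$, increases the order by $2$ and creates a triangle. Do this $q-|V(B)|/2$ times and apply Lemma \ref{lem:replace}.
\end{proof}

\subsection{$r$-graphs of even degree}

\begin{prop}\label{prop:even}
Theorem \ref{main2} holds for even $r$.
\end{prop}

\begin{proof}
Let
\[
A=\begin{cases}
P(k,k-1,k-1,k-1,0,0)&\text{if }r=4k,\\
P(k,k,k,k-1,0,0)&\text{if }r=4k+2.
\end{cases}
\]
Up to the choice of the matchings, these are the graphs $P_k$ of \cite{MS} and \cite{Pairwise}, respectively. The maximum multiplicity in $A$ is $r/2$, and it is attained by $e_{12}=vt$. By Lemma \ref{lem:petersen}, $\lambda(A)=r$ and $(A,v)$ is a gadget. The other two neighbors of $v$ share the remaining $r/2$ edges at $v$, so each of them receives fewer than $r/2$.

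Let $p>\max\{5,|V(B)|/2\}$ be a prime and let $F=B_p$. Orient $F$ so that every vertex has outdegree $r/2$. Replace every vertex $x$ by a copy of $(A,v)$, attaching the edges that leave $x$ to the vertex $t$. Every edge of $F$ is then attached to a neighbor of $v$ of multiplicity $r/2$ at its tail, and to one of smaller multiplicity at its head. So the replacement is asymmetric.

The resulting graph $G$ is in $\ca H_r$ by Theorem \ref{teo:frame}. It is an expansion of $B$, and $\lambda(G)=\lambda(B)$ by Lemma \ref{lem:replace}. Different primes $p$ give graphs of different orders.
\end{proof}

\subsection{$r$-graphs of odd degree}

For odd $r$ we need more than one gadget. The cubic case relies on the next two theorems, both of which are partly computer-assisted.

\begin{teo}[\cite{Goedgebeur}]\label{teo:PCC}
There is a bridgeless cubic graph that is not colored by $P$. A smallest such graph is cyclically $4$-edge-connected, and its order is at least $40$ and at most $52$.
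\end{teo}

\begin{teo}[\cite{PSV}]\label{teo:census}
Every connected vertex-transitive simple cubic graph on at most $1280$ vertices is hamiltonian, except for the Petersen graph, the Coxeter graph and their truncations, which have $10$, $28$, $30$ and $84$ vertices.
\end{teo}

\begin{lem}\label{lem:odd}
Let $r\ge3$ be odd. There are gadgets $(A_i,v_i)$ with $\lambda(A_i)=\lambda_r$, for $i\in\{0,1,2\}$, and neighbors $t_1$ of $v_1$ and $t_2$ of $v_2$, such that
\begin{itemize}
\item[i.] $(A_0,v_0)$ is isomorphic to neither $(A_1,v_1)$ nor $(A_2,v_2)$;
\item[ii.] $(A_1,v_1,t_1)$ and $(A_2,v_2,t_2)$ are not isomorphic.
\end{itemize}
\end{lem}

\begin{proof}
Case 1: $r=3$. Let $A_0=P$ and $v_0\in V(P)$. This is a gadget by Lemma \ref{lem:petersen}. Let $A$ be a smallest bridgeless cubic graph that is not colored by $P$. By Theorem \ref{teo:PCC}, $A$ is simple and $3$-edge-connected, and its $3$-edge-cuts are trivial. Lemma \ref{lem:rigid} with $Z=P$ shows that $(A,v)$ is a gadget for every $v\in V(A)$.

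A hamiltonian cubic graph is $3$-edge-colorable and hence colored by $P$. So $A$ is not vertex-transitive, by Theorems \ref{teo:PCC} and \ref{teo:census}. Let $A_1=A_2=A$, choose $v_1$ and $v_2$ in different orbits, and choose any neighbors $t_1$ and $t_2$.

In the remaining cases we take $A_0=A_1=A_2=A$ and $v_1=v_2$. By Lemma \ref{lem:petersen}, it suffices to find a graph $A=P(n_1,\dots,n_6)$ with $\lambda(A)=\lambda_r$ and vertices $v_0,v_1$ in different orbits, such that all multiplicities at $v_0$ and $v_1$ are at most $r/2$ and those at $v_1$ are not all equal. We then choose $t_1$ and $t_2$ with different multiplicities.

Case 2: $r=5$. Let $A=P(1,1,0,0,0,0)$. Then $e_{12}$ has multiplicity $3$, all other multiplicities are at most $2$, and $\lambda(A)=4$. Let $v_0$ and $v_1$ be at distance $1$ and $2$, respectively, from the set of ends of $e_{12}$. They lie in different orbits, and both have multiplicities $2,2,1$.

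Case 3: $r=4k+3$ with $k\ge1$. Let $A=P(k,k,k,k,0,0)$. The maximum multiplicity is $2k+1<r/2$, and $e_{56}$ is the only edge of multiplicity $1$. Let $v_1$ be an end of $e_{56}$, and let $v_0$ be a vertex that is not.

Case 4: $r=4k+1$ with $k\ge2$. Let $A=P(k,k-1,k-1,k-1,1,0)$. The maximum multiplicity is $2k<r/2$. Let $v_1$ be an end of $e_{12}$, which has multiplicity $2k$. The multiplicities at $v_1$ are not all equal, because $6k\ne r$. Let $v_0$ be an end of $e_{16}$. Its multiplicities are $k+1$, $k+1$ and $2k-1$, all of which are less than $2k$.
\end{proof}

The Meredith extension \cite{Meredith} at a vertex $x$ replaces $x$ by $(K_{r,r},u)$, where $u\in V(K_{r,r})$. Call the $r$ former neighbors of $u$ the outer vertices, and the other $r-1$ new vertices the inner vertices. By Lemma \ref{lem:replace}, this operation turns a connected $r$-graph into an $r$-graph of the same edge-connectivity. A circuit through $x$ extends to a circuit with two more edges, so a non-bipartite graph stays non-bipartite.

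\begin{prop}\label{prop:odd}
Theorem \ref{main2} holds for odd $r$.
\end{prop}

\begin{proof}
Let $q>\max\{r,|V(B)|/2\}$ be a prime. Apply the Meredith extension at every vertex of $B_q$. Let $S$ be the set of inner vertices and $D$ the set of outer vertices. Then $S$ is independent, and $D$ induces a graph of maximum degree $1$. Both properties are preserved if we apply the Meredith extension at a vertex of $S$, put the new outer vertices into $S$, and put the new inner vertices into $D$. After $j$ such steps the order is
\[
2\bigl(q(2r-1)+j(r-1)\bigr).
\]
The numbers $q(2r-1)$ and $r-1$ are coprime. By Dirichlet's theorem, there are infinitely many $j$ for which the order is twice a prime. Let $F$ be one of these graphs whose order exceeds the orders of the gadgets in Lemma \ref{lem:odd}. Then $F$ is a non-bipartite expansion of $B$ with $\lambda(F)=\lambda(B)$.

Replace every vertex of $S$ by $(A_0,v_0)$. For every edge $e=xy$ of $F[D]$, replace $x$ by $(A_1,v_1)$ and $y$ by $(A_2,v_2)$ in such a way that $t_x(e)=t_1$ and $t_y(e)=t_2$. Replace the remaining vertices of $D$ by $(A_1,v_1)$. The edges between $S$ and $D$ have different types at their ends by statement i.\ of Lemma \ref{lem:odd}, and the edges of $F[D]$ do by statement ii.

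By Theorem \ref{teo:frame}, the resulting graph $G$ is in $\ca H_r$. It is an expansion of $B$, and $\lambda(G)=\min\{\lambda(B),\lambda_r\}$ by Lemma \ref{lem:replace}. The order of $G$ tends to infinity with $j$.
\end{proof}

Propositions \ref{prop:even} and \ref{prop:odd} together prove Theorem \ref{main2}, and hence Theorem \ref{main1}.

\end{document}
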